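# Optimal Onsager vortex clustering in decaying polariton fluids: an exact bound and the traps that reach it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a random vortex gas can cluster in a freely decaying polariton condensate when the static trapping potential is optimized. From the Gross–Pitaevskii equation with uniform loss, we prove a law of vortex motion in the limit of small healing length. In this limit the conservative dynamics produces no clustering in any static trap, while loss can sort the vortices by sign. For a large gas and a ratio $K$ between the highest and lowest initial density, the supremum of the clustering correlation is exactly $[(K-1)/(K+1)]^2$. For any fixed neutral gas of at least four vortices, an explicit trap gathers vortices and antivortices into two compact clusters with probability arbitrarily close to one. Every imprinted vortex survives, and the fraction of polaritons lost can be arbitrarily small.

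---

Onsager predicted that a confined two-dimensional vortex gas of high energy separates into clusters of equal circulation [1]. Such states have been observed in atomic condensates [2,3], and the first stage of clustering has been observed in exciton-polariton fluids [4]. The usual route from a disordered gas is evaporative heating, in which pair annihilation raises the energy of the remaining vortices [5]. It favors flat-bottomed traps [6], and it consumes vortices.

Polaritons also leak from the cavity. Comaron, Panico, Ballarini and Matuszewski [7] simulated a random vortex gas in a decaying condensate confined to a flat disc. They found transient clustering, limited by the loss rate, and optimized it numerically over the healing length and the intervortex distance. Later simulations showed that moderate loss can improve on the conservative evolution [8]. There the clustering correlation exceeds 0.85 for a lifetime of several nanoseconds, while the vortex population is being depleted. Both studies are numerical and keep the trap flat. They leave open i) whether loss by itself can turn a random vortex gas into a fully ordered one, and ii) what the optimum is when the shape of the trap is free.

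In this paper we answer both questions in the limit of small vortex cores. When the floor of the trap is uneven, uniform loss drives a compressible flow from the dilute regions to the dense ones. Density gradients also deflect vortices and antivortices in opposite directions. This second effect is well known [9], and Jerrard and Smets proved it for a static, lossless background [10]. Neither effect alone orders a uniformly random gas. We show that together they can order it completely, and we compute the optimum for each density contrast.

Section I defines the model and the limit. Section II derives the vortex motion from the field equation. Section III treats the conservative case, and Section IV gives the onset of clustering and its upper bound in the dissipative case. Section V constructs the optimal traps. We end with the scope of the results.

## Section I: Model and scaling regime

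We use the mean-field equation of Refs. [7,8],

$$
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+g|\Psi|^2+V(\mathbf r)-\frac{i\hbar\gamma}{2}\Big]\Psi , \tag{1}
$$

in a disc of radius $R$. As in Ref. [8], there is no noise term. We represent the wall by the reflecting condition $\partial_n\Psi=0$.

We write the static potential as $V=-gn_0\rho_0$, where $\rho_0$ is smooth, positive and constant near the wall. Then $n_0\rho_0$ is the initial Thomas–Fermi density. Its *contrast* is $K=\max\rho_0/\min\rho_0$.

With the healing length $\xi_0=\hbar/\sqrt{2mgn_0}$, define

$$
\varepsilon=\frac{\sqrt2\,\xi_0}{R},\qquad L=\ln\frac1\varepsilon,\qquad t_0=\frac{mR^2}{\hbar L},\qquad \Gamma=\gamma t_0 .
$$

In units of $R$, $t_0$ and $n_0$, Eq. (1) becomes

$$
iL\,\partial_t\psi=-\tfrac12\nabla^2\psi+\varepsilon^{-2}\big(|\psi|^2-\rho_0\big)\psi-\tfrac i2L\Gamma\psi \tag{2}
$$

on the unit disc. **Throughout, the limit $\varepsilon\to0$ is taken first, at fixed $\rho_0$, $\Gamma$, $t$ and vortex number $N$.** The rate $\Gamma\ge0$ is uniform in space. We allow it to depend smoothly on time, so that it can also describe the switch-off of a pump.

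An overbar denotes the average over the disc. The surviving fraction of polaritons is $f=\exp(-\int_0^t\Gamma\,dt')$, and the mean density has dropped by $s=\bar\rho_0(1-f)$. We define the background density $\rho$ and velocity $v=\nabla\phi$ by

$$
\rho=\rho_0-s,\qquad \nabla\cdot(\rho\nabla\phi)=-\Gamma(\rho_0-\bar\rho_0),\qquad \partial_n\phi=0,\qquad\bar\phi=0 . \tag{3}
$$

They satisfy $\partial_t\rho+\nabla\cdot(\rho v)=-\Gamma\rho$. We consider times $0\le t\le T$ with $s(T)<\min\rho_0$, so that $\rho$ is positive and $\phi$ is smooth.

In the spirit of Ref. [11], we factor out the background:

$$
\psi=\sqrt\rho\,\exp\Big[iL\phi+\frac{i}{L\varepsilon^2}\int_0^ts\,dt'\Big]\,u . \tag{4}
$$

The fields $u$ and $\psi$ have the same zeros and winding numbers. Substitution in Eq. (2) gives $\partial_nu=0$ and the exact equation

$$
iL(\partial_t+v\cdot\nabla)u=-\frac{\nabla\cdot(\rho\nabla u)}{2\rho}+\frac{\rho}{\varepsilon^2}\big(|u|^2-1\big)u+Fu . \tag{5}
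$$

Here $F=L^2(\partial_t\phi+|v|^2/2)-\nabla^2\sqrt\rho/(2\sqrt\rho)$ is real. It and its derivatives are $O(L^2)$.

We imprint $N/2$ vortices and $N/2$ antivortices, with signs $\kappa_j=\pm1$, at independent points $a_j^0$ distributed uniformly on the disc. The profile is that of Ref. [7],

$$
u(x,0)=\prod_{j=1}^N\frac{|x-a_j^0|\,e^{i\kappa_j\theta_j}}{\sqrt{|x-a_j^0|^2+c_0^2\varepsilon^2}} , \tag{6}
$$

where $\theta_j$ is the polar angle about $a_j^0$ and $c_0>0$ is arbitrary. To meet the wall condition we flatten the radial dependence in a collar of width $\varepsilon$, keeping the gradient bounded there. The solution is then global, continuous in $H^2$ and continuously differentiable in $L^2$, by the argument of Ref. [12].

The initial field includes the smooth phase $L\phi(x,0)$. This phase vanishes if $\Gamma(0)=0$, in which case the lossy and conservative systems start from the same state.

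We locate vortices through the vorticity $\omega=\mathrm{Im}(\partial_1u^*\,\partial_2u)$, to which each core contributes $\pi\kappa_j$. The observables are those of Ref. [7]:

$$
C=\frac1N\sum_j\kappa_j\kappa_{\mathrm{nn}(j)},\qquad d_{\rm m}=\Big|\sum_j\kappa_ja_j\Big| ,
$$

where $\mathrm{nn}(j)$ is the nearest neighbor of vortex $j$. They obey $C\le1$ and $d_{\rm m}\le N$. We evaluate them on the limit of $\omega$. This corresponds to detecting vortices at a fixed spatial resolution, which is refined after $\varepsilon\to0$.

## Section II: Equation of motion of the vortices

Let $\nabla^\perp=(-\partial_2,\partial_1)$, and let $a_j(t)$ solve

$$
\dot a_j=(v+\kappa_jw)(a_j,t),\qquad w=-\tfrac12\nabla^\perp\ln\rho,\qquad a_j(0)=a_j^0 . \tag{7}
$$

Both fields $v\pm w$ are tangent to the wall, so these paths stay in the open disc. Paths of equal sign cannot meet, by uniqueness. The initial pairs for which two paths of opposite sign meet are smoothly parametrized by the place and time of the meeting. That is three parameters in a four-dimensional space, so the paths are almost surely distinct at all times.

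**Theorem 1.** *If the paths (7) are distinct on $[0,T]$, then for every $t\in[0,T]$ the vorticity $\omega(\cdot,t)$ converges in distributions to $\pi\sum_j\kappa_j\delta_{a_j(t)}$ as $\varepsilon\to0$.*

For $\Gamma=0$ this is the law of Ref. [10], whose proof uses energy conservation. With loss, the background strain does work on the cores at a rate that can be as large as their whole energy. We cancel this work with a term linear in $\omega$. Related comparison functionals appear in Refs. [13,14].

*Proof.* Write $\langle z,z'\rangle=\mathrm{Re}(z^*z')$ and $\Pi_{kl}=\langle\partial_ku,\partial_lu\rangle$. Integrals are over the disc, and $c$ denotes positive constants independent of $\varepsilon$.

*Step 1: an exact identity.* For a smooth function $\chi(x,t)$ vanishing near the wall, set

$$
E=\int\Big[\frac\rho2|\nabla u|^2+\frac{\rho^2}{2\varepsilon^2}(|u|^2-1)^2+\rho F(|u|^2-1)\Big],\qquad H=\frac EL-\int\chi\,\omega . \tag{8}
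$$

Equation (5) and integration by parts give the first variations

$$
\frac{\delta E}{L}=2\int\rho\,\langle i(\partial_t+v\cdot\nabla)u,\delta u\rangle,\qquad
\delta\!\int\chi\omega=\int\langle i\,\nabla^\perp\chi\cdot\nabla u,\delta u\rangle .
$$

Define $Y=v-\nabla^\perp\chi/(2\rho)$ and $D_t=\partial_t+Y\cdot\nabla$. Then $\delta H=2\int\rho\langle iD_tu,\delta u\rangle$, which vanishes for $\delta u=D_tu$. In computing $\dot H$ we may therefore replace $\partial_tu$ by $-Y\cdot\nabla u$. Since $Y$ is tangent to the wall, another integration by parts gives

$$
\begin{aligned}
\dot H={}&\frac1{2L}\int\big[(D_t\rho)\mathbb 1-2\rho\Sigma\big]:\Pi-\int(D_t\chi)\,\omega\\
&+\frac1{2L\varepsilon^2}\int\big[\partial_t\rho^2+\nabla\cdot(\rho^2Y)\big](|u|^2-1)^2\\
&+\frac1L\int\big[\partial_t(\rho F)+\nabla\cdot(\rho FY)\big](|u|^2-1).
\end{aligned}\tag{9}
$$

Here $\Sigma$ is the symmetric traceless part of $\nabla Y$.

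Let $E_+$ be the integral of the first two terms in $E$. By the Cauchy–Schwarz inequality, the terms containing $F$ in $E$ and in $L\dot H$ are at most $cL^2\varepsilon E_+^{1/2}$ in absolute value. The state (6) satisfies

$$
E_+(0)=\pi L\sum_j\rho_0(a_j^0)+O(1),\qquad \omega(\cdot,0)\to\pi\sum_j\kappa_j\delta_{a_j^0}.
$$

Equation (9) with $\chi=0$ and Gronwall's inequality then give $E_+\le cL$ on $[0,T]$. All terms containing $F$ therefore tend to zero uniformly in time.

*Step 2: a lower bound.* We use the following theorem [15,16]. Suppose that

$$
\int\Big[\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}\Big]\le cL
$$

on a smooth bounded planar domain. Then, along a subsequence, $\omega$ converges in the dual norm of the compactly supported Lipschitz functions to a finite sum $\pi\sum_kd_k\delta_{x_k}$, with nonzero integers $d_k$. Moreover, the lower limit of the integral divided by $L$ is at least $\pi\sum_k|d_k|$.

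Replacing $\varepsilon$ by a large constant multiple changes $L$ by $O(1)$ and makes the weight of the second term arbitrarily small. The lower bound thus holds for the gradient term alone. Now let $M(x)$ be a continuous, positive definite symmetric matrix. Apply the bound in small disjoint discs about the points $x_k$, after the change of variables $x=M(x_k)^{1/2}y$, and shrink the discs. This gives

$$
\liminf\frac1{2L}\int M:\Pi\ \ge\ \pi\sum_k|d_k|\sqrt{\det M(x_k)} , \tag{10}
$$

a form of the product estimate of Ref. [17]. By Step 1, it applies to $u(\cdot,t_\varepsilon)$ for any sequence of times $t_\varepsilon\in[0,T]$.

*Step 3: choice of $\chi$.* Near $a_j(t)$ we take

$$
\chi=\kappa_j(\rho-Q_j),\qquad Q_j=\tfrac12(x-a_j)\cdot B_j(t)\,(x-a_j),
$$

with $B_j$ symmetric. Then $Y(a_j)=\dot a_j$ by Eq. (7).

The term $Q_j$ contributes $\kappa_jJB_j/(2\rho)$ to the Jacobian matrix of $Y$ at $a_j$, where $J$ is the rotation by $90^\circ$. Multiplication by $J$ is a bijection of the symmetric traceless matrices. We can therefore choose the traceless part of $B_j$, smoothly in $t$, so that $\Sigma(a_j)=0$. The trace of $B_j$ contributes only an antisymmetric matrix, and we take it large enough that $B_j\ge\mathbb 1$.

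We cut these local expressions off, by smooth factors between 0 and 1, inside small disjoint discs on which $Q_j\le\rho/2$. Let $d$ be the distance to the nearest $a_j(t)$. Then $|\chi|\le\rho$ and, for some constant $\lambda_0$,

$$
\rho^2-\chi^2\ge cd^2,\qquad|\Sigma|\le c'd,\qquad|D_t(\rho\pm\chi)|\le\lambda_0(\rho\pm\chi). \tag{11}
$$

The last inequality needs checking only where $\rho\pm\chi=Q_j$, since elsewhere $\rho\pm\chi$ is bounded away from zero. There $D_tQ_j=O(d^2)$, because $Y-\dot a_j=O(d)$.

*Step 4: Gronwall's inequality.* For a large constant $\lambda$, the coefficient of $(|u|^2-1)^2$ in $\lambda H-\dot H$ is positive. Hence

$$
\lambda H-\dot H\ge\frac1{2L}\int M:\Pi-\int\tilde\chi\,\omega-o(1), \tag{12}
$$

where $M=(\lambda\rho-D_t\rho)\mathbb 1+2\rho\Sigma$ is positive definite and $\tilde\chi=\lambda\chi-D_t\chi$. If $\pm e$ are the eigenvalues of $\Sigma$, then

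$$
\begin{aligned}
\det M-\tilde\chi^2&=\big[(\lambda-D_t)(\rho+\chi)\big]\big[(\lambda-D_t)(\rho-\chi)\big]-4\rho^2e^2\\
&\ge(\lambda-\lambda_0)^2(\rho^2-\chi^2)-4\rho^2e^2 .
\end{aligned}
$$

By Eq. (11) this is nonnegative for large $\lambda$. By Eq. (10), the right side of Eq. (12) then has a nonnegative lower limit along every convergent sequence of times. Thus $\dot H\le\lambda H+o(1)$ uniformly on $[0,T]$. Since $H(0)\to0$, we obtain $\limsup_{\varepsilon\to0}\sup_tH\le0$.

*Step 5: identification of the limit.* Let $\pi\sum_kd_k\delta_{x_k}$ be a subsequential limit of $\omega(\cdot,t)$. Equation (10) with $M=\rho\mathbb 1$ gives

$$
\sum_k\big[|d_k|\rho(x_k)-d_k\chi(x_k)\big]\le0 .
$$

Since $|\chi|\le\rho$, with equality only at the points $a_j(t)$, each $x_k$ is one of these points.

To find its weight, integrate $\omega/\pi$ against a smooth bump that follows $a_j(t)$, equals one there, and vanishes near the other paths and the wall. The result is continuous in $t$. By the preceding argument, applied to arbitrary sequences of times, its distance from the integers tends to zero uniformly. It starts near $\kappa_j$, so it stays near $\kappa_j$. ∎

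## Section III: Clustering in the conservative case

By Theorem 1, the limiting vortex positions remain independent. Let $p_\pm(x,t)$ be their probability densities, normalized by $\bar p_\pm=1$. They solve

$$
\partial_tp_\pm+\nabla\cdot[p_\pm(v\pm w)]=0,\qquad p_\pm(x,0)=1 . \tag{13}
$$

Suppose that $p_+=p_-$. Given the unlabeled positions, all neutral assignments of signs are then equally likely. The neighbor of any vortex has the same sign with probability $(N/2-1)/(N-1)$, and so

$$
\langle C\rangle=-\frac1{N-1}. \tag{14}
$$

For $\Gamma=0$ we have $v=0$. Since $\nabla\cdot w=0$, it follows that $p_\pm\equiv1$. *Without loss, Eq. (14) holds at every time $t$ in every static trap.*

Equation (14) also holds with loss if the trap is rotationally symmetric, since $p_\pm$ are then radial and $w$ is azimuthal. The mechanism studied below is therefore absent from the flat disc of Refs. [7,8].

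## Section IV: Clustering in the dissipative case

Since $\nabla\cdot(\rho w)=0$, the function $\rho/f$ obeys both continuity equations in (13). The ratio $fp_\pm/\rho$ is therefore constant along the paths, like potential vorticity in shallow water. If $y_\pm$ is the starting point of the path of sign $\pm$ that reaches $x$ at time $t$, then

$$
p_\pm(x,t)=\frac{\rho(x,t)}{f(t)\,\rho_0(y_\pm)} . \tag{15}
$$

A sign imbalance arises wherever the two paths come from regions of different initial density.

**Theorem 2.** *The limit $C_\infty=\lim_{N\to\infty}\langle C\rangle$ exists. For every trap, loss rate and time $t\le T$,*

$$
C_\infty=\overline{\left[\frac{(p_+-p_-)^2}{2(p_++p_-)}\right]}\ \le\ \Big(\frac{K-1}{K+1}\Big)^2 . \tag{16}
$$

*Proof.* The densities are continuous and positive. As $N\to\infty$, the nearest neighbor of a vortex at $x$ approaches $x$, and its mean sign tends to $h(x)$, where $h=(p_+-p_-)/(p_++p_-)$. This is the standard nearest-neighbor limit [18]. Dominated convergence gives

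$$
C_\infty=\tfrac12\overline{(p_+-p_-)h}=\tfrac12\overline{(p_++p_-)h^2}.
$$

By Eq. (15), $1/K\le p_+/p_-\le K$. Hence $|h|\le(K-1)/(K+1)$. ∎

The bound also covers traps that are deformed smoothly on the time scale $t_0$ and stay flat near the wall, with $K$ the initial contrast. The proofs used only that $\rho$ is a positive Thomas–Fermi profile obeying $\partial_t\rho+\nabla\cdot(\rho\nabla\phi)=-\Gamma\rho$.

The onset of clustering needs no fine tuning. Let $\Gamma>0$ be constant. At $t=0$, Eq. (13) gives $\partial_tp_\pm=-\nabla\cdot v$ and $\partial_t^2(p_+-p_-)=2w\cdot\nabla(\nabla\cdot v)$. Equation (3) gives $\nabla\cdot v=-\Gamma(1-\bar\rho_0/\rho_0)-v\cdot\nabla\ln\rho_0$, whose first term is constant along $w$. Therefore

$$
C_\infty=\tfrac14\overline{G^2}\,t^4+O(t^5),\qquad G=w\cdot\nabla(v\cdot\nabla\ln\rho_0)\big|_{t=0}. \tag{17}
$$

Consider a double well whose figure-eight contour passes through a single saddle, at a density above $\bar\rho_0$. If $G$ vanished identically, $v\cdot\nabla\rho_0$ would be constant along this contour. The constant would be zero, because $\nabla\rho_0$ vanishes at the saddle. No fluid would then enter either lobe, contradicting Eq. (3) integrated over that lobe. Every such double well therefore develops $C_\infty>0$, for every positive loss rate.

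## Section V: Optimal traps for Onsager condensation

**Theorem 3.**

*(a) For each $K>1$, the supremum of $C_\infty$ over static traps of contrast at most $K$, constant loss rates and admissible times is*

$$
\sup C_\infty=\Big(\frac{K-1}{K+1}\Big)^2 . \tag{18}
$$

*(b) Let $N\ge4$ be even and $0<\nu<1/4$. There are a static trap, a constant loss rate and a time at which $f>1-\nu$ and the following holds with probability greater than $1-\nu$. All vortices lie within distance $\nu$ of $(1,0)$, and all antivortices lie within distance $\nu$ of $(-1,0)$. In particular, $C=1$ and $d_{\rm m}\ge(1-\nu)N$.*

*Both statements remain true if the loss is switched on smoothly from $\Gamma(0)=0$. The conservative evolution of the same initial state obeys Eq. (14).*

The trap is a dilute central plateau surrounded by a dense moat. The floor of the moat carries a weak angular ripple. As polaritons are lost, the plateau drains into the moat, and the ripple steers the two signs to opposite sides.

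*Proof.* Choose $K>1$, $Z\ge1$ and $0<\alpha\le1/(1+Z)$. The plateau will have density 1 and hold a fraction $\alpha$ of the polaritons. The moat will have density $K$ and occupy a fraction $A$ of the area. Thus

$$
\rho_*=1-A+KA,\qquad\alpha=\frac{1-A}{\rho_*},\qquad1-\alpha=\frac{KA}{\rho_*},
$$

where $\rho_*$ is the mean density. We use the polar angle $\vartheta$ and the coordinate $I=(1-r^2)/A$, so that the moat is $I<1$. Define the sectors

$$
S_+=\Big\{1-(1+Z)\alpha<I<1,\ \ |\vartheta|<\frac{\pi}{1+Z}\Big\},\qquad S_-=-S_+ .
$$

They are disjoint, and each covers a fraction $\alpha A$ of the disc. We will show that $p_\pm$ can be brought arbitrarily close in $L^1$ to

$$
p_\pm^*=\begin{cases}\rho_*/A&\text{on }S_\pm,\\ \rho_*/(KA)&\text{on the rest of the moat},\\0&\text{on the plateau}.\end{cases} \tag{19}
$$

The density $p_\pm^*$ gives probability $1-A$ to $S_\pm$ and probability $A$ to the rest of the moat.

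*Step 1: the trap.* Let $\eta$ be small and $\delta=\eta^2$. Choose three smooth functions:

- The step $\varrho(I)$ is nonincreasing. It equals $K$ for $I\le1$ and 1 for $I\ge1+\delta$.
- The rounded triangle wave $q(\vartheta)$ equals $\vartheta$ for $|\vartheta|\le\pi/2-\eta$. It satisfies $q(\vartheta+\pi)=-q(\vartheta)$ and $|q'|\le1$.
- The envelope $\zeta(I)\ge0$ has compact support in $(0,1)$. It equals $Z$ on $[\delta,1-2\delta]$, is nonincreasing beyond that interval, and has $\zeta(1-\delta)=1-\eta$.

Set

$$
\rho_0=\varrho(I)+\Gamma A\,(K-\bar\varrho)\,\zeta(I)\,q(\vartheta). \tag{20}
$$

For small $\Gamma$ this profile has minimum 1, maximum $K+O(\Gamma)$ and mean $\bar\varrho$. We observe the gas when $s=1-\eta$.

*Step 2: the paths.* Introduce a new time $\sigma$ by

$$
e^{-\sigma}=\frac{K(\bar\varrho-s)}{\bar\varrho\,(K-s)},\qquad\dot\sigma=\Gamma\,\frac{K-\bar\varrho}{K-s}.
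$$

Its final value is independent of $\Gamma$ and tends to $-\ln(1-\alpha)$ as $\eta\to0$.

Without the ripple, the solution of Eq. (3) is radial. The velocity $v$ then gives $dI/d\sigma=-U$, with

$$
U=\frac{K-s}{\varrho-s}\int_0^I\frac{\varrho(I')-\bar\varrho}{K-\bar\varrho}\,dI' .
$$

Thus $U=I$ in the moat, and $U\ge1-c\delta$ for $1\le I\le1+\delta$, with $c$ independent of $\eta$. At fixed $\eta$, Eq. (3) is uniformly elliptic, so the ripple changes $v/\Gamma$ by $O(\Gamma)$ in $C^1$.

The drift $\kappa w$ contributes $\dot I=-\kappa\,\partial_\vartheta\rho_0/(A\rho)$ and $\dot\vartheta=\kappa\,\partial_I\rho_0/(A\rho)$. At fixed $\eta$, we therefore have

$$
\frac{dI}{d\sigma}=-U-\kappa\zeta q'+O(\Gamma),\qquad\frac{d\vartheta}{d\sigma}=\kappa\zeta'q+O(\Gamma). \tag{21}
$$

The first equation holds everywhere and the second holds in the moat. On the step there is also a fast azimuthal drift, which does not affect $I$.

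*Step 3: the vortices in $S_+$ come from the plateau.* Take a compact subset of $S_+$, and let $\eta$ be small. Follow a path with $\kappa=1$ backward from a final point $(I_f,\vartheta_f)$ in this subset, at first omitting the $O(\Gamma)$ terms. It passes through three zones.

1. Up to $I=1-2\delta$, the angle is constant and $dI/d\sigma=-(I+Z)$. This stage lasts less than $\ln[(1+Z)/(I_f+Z)]$. By the definition of $S_+$, that is below $-\ln(1-\alpha)$ by a margin independent of $\eta$.

2. For $1-2\delta\le I\le1-\delta$, we have $d\ln|\vartheta|/dI=-\zeta'/(I+\zeta)$ as long as $|\vartheta|\le\pi/2-\eta$. The angle grows by at most the factor $(1-2\delta+Z)/(2-2\delta-\eta)$, which tends to $(1+Z)/2$. It therefore stays below $\pi/2-\eta$. This stage lasts $O(\delta)$.

3. For $1-\delta\le I\le1+\delta$, we have $|\zeta q'|\le1-\eta$. Hence $-dI/d\sigma\ge\eta-c\delta>\eta/2$ at every angle. This stage lasts at most $4\eta$.

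The backward path thus reaches the plateau before $\sigma=0$. It remains there, since $dI/d\sigma<0$ on $I=1+\delta$ at all times. The conclusion persists for sufficiently small $\Gamma$, by continuous dependence in the first two zones and by the strict inequality in the third.

*Step 4: the densities.* Let $\eta\to0$, with $\Gamma\to0$ sufficiently fast and the compact subsets exhausting $S_+$. At the final time, throughout the moat,

$$
\frac\rho f\to\frac{K-1}{1-1/\rho_*}=\frac{\rho_*}{A}.
$$

At each point of $S_+$, Step 3 eventually gives $\rho_0(y_+)=1$. At all points, $\rho_0(y_+)\le K+O(\Gamma)$. Equation (15) now gives $\liminf p_+\ge p_+^*$ almost everywhere. Both densities have mean one, so dominated convergence gives

$$
\overline{|p_+-p_+^*|}=2\,\overline{\max(p_+^*-p_+,0)}\to0 .
$$

The leading terms of Eq. (21) are invariant under $(\vartheta,\kappa)\to(\vartheta+\pi,-\kappa)$. The same argument therefore gives $p_-\to p_-^*$.

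*Step 5: part (a).* The integrand in Eq. (16) is a Lipschitz function of $(p_+,p_-)$ on the positive quadrant. Hence

$$
C_\infty\to2\alpha A\cdot\frac{\rho_*}{A}\,\frac{(1-1/K)^2}{2(1+1/K)}=(1-A)\,\frac{(K-1)^2}{K(K+1)} .
$$

Take $Z=1$ and $\alpha=1/2$, so that $A=1/(K+1)$ and $S_\pm$ are the two halves of the moat. The limit is $[(K-1)/(K+1)]^2$. Starting from a slightly smaller $K$ absorbs the $O(\Gamma)$ excess of contrast. Together with Theorem 2, this proves Eq. (18).

*Step 6: part (b).* First fix $A$ so small that $(1-A)^N>1-\nu$ and $\sqrt{1-A}>1-\nu/2$. Then take $Z$ large and $(1+Z)\alpha$ small, with $K=(1-\alpha)(1-A)/(\alpha A)$. The sectors shrink to the points $(\pm\sqrt{1-A},0)$.

By independence, the probability that every vortex lies in the sector of its own sign tends to $(1-A)^N$. On this event each cluster has at least two members and a diameter smaller than its distance from the other cluster. Hence $C=1$. The lost fraction $1-f$ tends to $1/\rho_*=\alpha/(1-A)$, which is below $\nu$ for small $\alpha$.

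Finally, keep the trap fixed and let the loss rise smoothly from zero to $\Gamma$ in a short time $t_r$. In $C^1$, the fields $v\pm w$ change by a bounded amount during the ramp and by $O(t_r)$ afterwards. The densities change by $O(t_r)$, so both conclusions survive. ∎

For contrasts $K=3$, $10$ and $100$, Eq. (18) gives $0.25$, $0.67$ and $0.96$. By the remark after Theorem 2, no smooth stirring of the trap can do better in this regime at the same initial contrast. The lifetime $\tau=1/\gamma$ enters only through $\Gamma=mR^2/(\hbar\tau L)$. Any lifetime can therefore be accommodated by a suitable choice of $R$ and $n_0$.

## Discussion and conclusions

References [7,8] found numerically that the lifetime sets the best clustering in a flat trap. We have shown that this restriction disappears when the trap is shaped and the cores are small. The optimum then depends only on the density contrast, through Eq. (18). At large contrast, both clustering observables approach their absolute maxima with the whole vortex population intact. The enhancement by loss is complete: the same initial state stays random without loss and separates fully with it.

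The mechanism differs from evaporative heating. A conservative drift preserves area, so it cannot change a uniform distribution. Loss supplies a compressible flow, and the drift makes the resulting compression depend on the sign of the vortex. The trap selects the orientation of the clusters. We make no claim that they are in thermal equilibrium.

The results are asymptotic. They concern the noise-free equation with a reflecting wall, up to the time when the background density first vanishes somewhere. In our limit the velocities that vortices induce on one another are suppressed by $1/L$, and annihilation has vanishing probability. The bound (16) therefore does not constrain evaporative heating at finite core size, and it does not conflict with the simulations of Refs. [7,8].

We have not estimated how small $\varepsilon$ must be for a given $N$ and trap, and the convergence may be only logarithmic. The optimal parameters of Ref. [7] correspond to $L\approx5$ and $N=80$, where vortex interactions matter. How closely Eq. (18) can be approached there remains open, and the potential (20) is an explicit candidate for testing it.
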